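\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\qq}{\mathbb Q}
\newcommand{\X}{\tilde X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fH}{\mathfrak H}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\FSW}{FSW}

\begin{document}

\title{Symplectic mapping classes of blown-up tori via wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smirnov's theorem that the smoothly trivial symplectic mapping class group of a one-point K\"ahler blowup of an irrational $4$-torus is infinitely generated. A relation among certain monodromies would produce a closed surface of Seiberg--Witten equations that links the wall and has no solutions, contrary to the wall-crossing formula. The proof applies to every symplectic class that is not a multiple of a rational one, and it shows that the abelianization has infinite rank.
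\end{abstract}

\maketitle

\section{Main result}\label{main}

A symplectomorphism of a closed $4$-manifold $(M,\Omega)$ can be isotopic to the identity smoothly without being so symplectically. Such maps are recorded by the group
\[
K(M,\Omega)=\ker\bigl[\pi_0\Symp(M,\Omega)\to\pi_0\Diff(M)\bigr].
\]
Smirnov \cite{Sm-tori} proved that this group is infinitely generated for certain blowups of tori. We give a simpler proof.

Equip a torus $X=\rr^4/L$ with a constant symplectic form $\omega$ and a constant compatible complex structure, and put $\kappa=[\omega]$. Let $\X$ be the blowup of $X$ at a point, which we take to be the origin. We write $H^2(\X;\zz)=H^2(X;\zz)\oplus\zz e$, where $e$ is dual to the exceptional curve, and denote the intersection pairing by a dot. Let $\omega_\lambda$ be any K\"ahler form on $\X$ in the class $\kappa-\lambda e$; thus $0<\lambda<\sqrt{\kappa^2}$. Put $K=K(\X,\omega_\lambda)$.

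\begin{theorem}\label{t:main}
Suppose that $\kappa$ is not a real multiple of a rational class. Then the abelianization $K^{ab}$ has infinite rank. In particular, $K$ is infinitely generated.
\end{theorem}

In \cite{Sm-tori} the class $\kappa$ is assumed non-resonant, meaning that $\kappa\cdot a\neq0$ for all non-zero $a\in H^2(X;\zz)$. A non-resonant class is not a multiple of a rational one, so Theorem \ref{t:main} contains the main theorem of that paper. The proof has two steps.

\begin{enumerate}[leftmargin=1cm,label=\Roman*.]
\item A loop of generic complex structures on $X$ gives a loop of K\"ahler forms on $\X$, and hence a monodromy in $K$. Take $u,v\in L$ with $0<\omega(u,v)<\lambda$, and let $p$ be the value of the holomorphic $2$-form on $(u,v)$. If the monodromy is a product of commutators, then $p$ has winding number zero along the loop. Indeed, up to diffeomorphisms the loop then bounds a surface $\Sigma$ of symplectic forms. From it we build Seiberg--Witten equations parametrized by $\partial(\Sigma\times[0,1])$, none of which has a solution. This closed surface links the wall as many times as $p$ winds around $0$, and the wall-crossing formula forces the linking number to vanish.

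\item There are infinitely many such planes $\langle u,v_i\rangle$ through one vector $u$. No two of them can be complex lines at the same time. Small loops around the zeros of their periods therefore have a diagonal matrix of winding numbers, and by Step I their monodromies are independent in $K^{ab}$.
\end{enumerate}

The first infinite generation results for $K(M,\Omega)$ concern $K3$ surfaces and are due to Sheridan and Smith \cite{SS} and Smirnov \cite{Sm-K3}. Mu\~noz-Ech\'aniz \cite{ME} proved independence results in the abelianization for those surfaces. Du \cite{Du} extended the method of \cite{Sm-tori} to several blowups and higher homotopy groups. All of the gauge-theoretic work builds on Kronheimer's idea \cite{Kr} of applying Taubes' vanishing theorem to families of symplectic forms.

The closest work is \cite{Sm-tori} itself. From it we take the spin$^c$ structure, the use of negative inflation to control the conjugate structure, and the loops around hypersurfaces in the period domain. Combining a vanishing theorem with wall-crossing around such a hypersurface is also the idea of Baraglia's work \cite{Bar} on smooth families of $K3$ surfaces.

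The simplification is that no invariant of mapping classes is constructed or evaluated. In \cite{Sm-tori} one defines Kronheimer's homomorphisms, proves that suitable sums of them descend to $K$, and computes them by identifying a monopole with an elliptic curve and checking transversality. Here all of this is replaced by one degree computation, Proposition \ref{p:wind}. We also do not need the Torelli theorem, local finiteness of the hypersurfaces, or generators for the fundamental group of their complement. Lemmas \ref{l:deflate}, \ref{l:vanish} and \ref{l:kahler} are known, and we include their short proofs. Throughout, families are continuous in the $C^\infty$ topology.

\section{Negative inflation}\label{inflation}

Let $\cS$ be the path component of $\omega_\lambda$ in the space of symplectic forms of class $\kappa-\lambda e$. By Moser's theorem, $f\mapsto f^*\omega_\lambda$ is a fibration $\Diff_0(\X)\to\cS$ with fiber $\Symp(\X,\omega_\lambda)\cap\Diff_0(\X)$. It gives an exact sequence
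\begin{equation}\label{eq:moser}
\pi_1\Diff_0(\X)\longrightarrow\pi_1\cS\longrightarrow K\longrightarrow1 .
\end{equation}
The image in $K$ of a based loop in $\cS$ is its \emph{monodromy}.

\begin{lemma}\label{l:bound}
Let $\{\Omega_\theta\}_{\theta\in S^1}$ be a based loop in $\cS$ whose monodromy vanishes in $K^{ab}$. Then there is a loop $f_\theta$ in $\Diff_0(\X)$ such that $f_\theta^*\Omega_\theta$ extends to a map $\Sigma\to\cS$, where $\Sigma$ is a compact connected oriented surface with $\partial\Sigma=S^1$.
\end{lemma}

\begin{proof}
Abelianizing \eqref{eq:moser}, we find a based loop $f_\theta$ such that the sum of the loops $\Omega_\theta$ and $f_\theta^*\omega_\lambda$ is zero in $H_1(\cS;\zz)$. The loop $f_\theta^*\Omega_\theta$ is homologous to this sum, being the diagonal of the torus $(\theta,\theta')\mapsto f_\theta^*\Omega_{\theta'}$.
\end{proof}

The next lemma is a special case of Buse's negative inflation \cite{Bus}; see also \cite{CPP}. The estimate in its proof goes back to McDuff \cite{McD-2}.

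\begin{lemma}\label{l:deflate}
Let $J$ be an almost complex structure compatible with some $\Omega\in\cS$, and let $0<\mu<\lambda$. Then $J$ is tamed by a symplectic form of class $\kappa-\mu e$.
\end{lemma}

\begin{proof}
For generic compatible $J$, the class $e$ is represented by a $J$-holomorphic sphere \cite[Lemma 3.1]{McD-1}. By Gromov compactness, for our $J$ it is represented by a union of $J$-holomorphic spheres. Since $\pi_2(X)=0$, the class of each of them is a positive multiple of $e$. So there is just one sphere $E$. It is simple, and it is embedded by the adjunction formula.

The $\Omega$-orthogonal complement $N$ of $TE$ is a Hermitian line bundle of degree $-1$. Put $\tau=\Omega|_E/\lambda$, and let $s=\pi|\cdot|^2\colon N\to\rr$. Choose a unitary connection on $N$ whose angular form $\vartheta$, of period $1$, satisfies $d\vartheta=\tau$. For a smooth function $h(s)$, the form
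\[
\Omega_h=d(h\vartheta)=h\,\tau+h'\,ds\wedge\vartheta
\]
is closed and extends smoothly over $E$. The symplectic neighborhood theorem identifies $\Omega$ near $E$ with $\Omega_{\lambda+s}$, by a map whose differential along $E$ is the identity. Then $J$ differs by $O(\sqrt s)$ from the almost complex structure that splits into $J|_{TE}$ horizontally and $J|_N$ vertically. For a vector $\xi$ with horizontal and vertical parts $\xi_1,\xi_2$, put $Q=h|\xi_1|^2+h'|\xi_2|^2$, the norms being defined by $\tau$ and $ds\wedge\vartheta$. If $\mu\le h\le\lambda+1$ and $h'\ge1$, then
\[
\Omega_h(\xi,J\xi)\ \ge\ (1-C\sqrt s)\,Q-C\sqrt s\,(h+h')|\xi_1||\xi_2|\ \ge\ (1-C'\sqrt{sh'})\,Q,
\]
with $C,C'$ independent of $h$.

Since $\int_0 ds/s$ diverges, for any small $s_0>0$ there is an $h$ with $h(0)=\mu$ and $h'\geq1$, such that $sh'\le2s_0$ for $s\le s_0$ and $h=\lambda+s$ for $s\ge s_0$. If $s_0$ is small enough, then $\Omega_h$, extended by $\Omega$, tames $J$. It differs from $\Omega$ only near $E$ and gives $E$ area $\mu$, so its class is $\kappa-\mu e$.
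\end{proof}

\section{Wall-crossing for families}\label{wall}

Given $u,v\in L$, let $\delta\in H^2(X;\zz)$ be dual to the torus they span. Thus $\delta^2=0$, and $\delta\cdot[\zeta]=\zeta(u,v)$ for every constant $2$-form $\zeta$. As $H^2(\X;\zz)$ has no torsion, spin$^c$ structures on $\X$ are determined by their Chern classes. Let $\fs$ be the one with
\[
c_1(\fs)=2\delta-3e .
\]
The manifold $\X$ has $b_1=4$, $b^+=3$, Euler characteristic $1$ and signature $-1$. The expected dimension of the Seiberg--Witten moduli space of $\fs$ is therefore $(c_1(\fs)^2+1)/4=-2$.

Let $\cP$ be the space of pairs $(g,\eta)$, with $g$ a metric on $\X$ and $\eta$ a real $g$-self-dual $2$-form. Each pair defines the equations
\begin{equation}\label{eq:sw}
D_A\psi=0,\qquad F_A^++i\eta=q(\psi),
\end{equation}
where $q$ is the usual quadratic map. By a solution we mean any solution, reducible or not. Put
\[
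w(g,\eta)=[\eta]^+-2\pi c_1(\fs)^+\in H^2(\X;\rr),
\]
where $+$ denotes the $g$-self-dual harmonic part. Reducible solutions exist exactly on the \emph{wall} $w=0$. Off the wall, $w$ takes values in the cone $\{x: x^2>0\}$, which is homotopy equivalent to $S^2$.

Let $Y$ be a closed connected oriented surface, and let $\cF\colon Y\to\cP$ avoid the wall. Define $\deg\cF$ to be the degree of $w\circ\cF$. After a small generic perturbation, the family $\cF$ has finitely many solutions up to gauge, and $\FSW(\cF)$ denotes their signed count. By compactness, $\FSW(\cF)=0$ if no member of $\cF$ has a solution. Finally, let $\Ind$ be the index bundle of the Dirac operators of $\fs$ over the torus $T=H^1(\X;\rr)/H^1(\X;\zz)$ of flat twists.

We use the wall-crossing formula of Li and Liu \cite[\S4]{LL}, for which Baraglia and Konno give a second proof in \cite[\S5]{BK}. For the product family $\X\times Y$ it reads as follows.

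\begin{theorem}[Li--Liu]\label{t:LL}
For any two maps $\cF,\cF'\colon Y\to\cP$ that avoid the wall,
\[
\FSW(\cF)-\FSW(\cF')=\pm(\deg\cF-\deg\cF')\int_Tc_2(-\Ind).
\]
\end{theorem}

\begin{lemma}\label{l:degree}
If no member of $\cF\colon Y\to\cP$ has a solution, then $\deg\cF=0$.
\end{lemma}

\begin{proof}
A generic point of $\cP$ has no solutions, because the expected dimension is negative. Take $\cF'$ constant at such a point. By Theorem \ref{t:LL}, it is enough to show that $c_2(-\Ind)\ne0$.

Let $a_1,\dots,a_4$ be a basis of $H^1(\X;\zz)$, let $b_1,\dots,b_4$ be the dual basis of $H^1(T;\zz)$, and put $\Pi=\sum a_ib_i$. The families index theorem gives $\ch(\Ind)=\int_{\X}\exp(c_1(\fs)/2+\Pi)\hat A(\X)$. Since $e\,a_i=0$,
\[
\ch_1=\frac12\int_{\X}\delta\,\Pi^2=\pm\Bigl(\sum a_i(u)b_i\Bigr)\Bigl(\sum a_i(v)b_i\Bigr),\qquad
\ch_2=\frac1{24}\int_{\X}\Pi^4=\pm b_1b_2b_3b_4 .
\]
Thus $\ch_1^2=0$, and $c_2(-\Ind)=\frac12\ch_1^2+\ch_2$ integrates to $\pm1$.
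\end{proof}

\section{Two vanishing theorems}\label{vanishing}

Let $\Omega$ be a symplectic form on $\X$, and let $J$ be a compatible almost complex structure with $c_1(J)=-e$. They determine a metric $g(\Omega,J)$ and a canonical connection $A_0$ on the anticanonical bundle. Taubes' perturbation is
\[
\eta_r(\Omega,J)=iF_{A_0}^++r\Omega .
\]
In the next lemma the metric is $g(\Omega,J)$. Parts (a) and (b) are due to Taubes \cite{Ta}, and part (c) to Witten \cite{Wi}.

\begin{lemma}\label{l:vanish}
Equations \eqref{eq:sw} have no solution in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\eta=\eta_r(\Omega,J)$ with $r$ large, and $(\delta-e)\cdot[\Omega]<0$;
\item $\eta=-\eta_r(\Omega,J)$ with $r$ large, and $(2e-\delta)\cdot[\Omega]<0$;
\item $J$ is integrable, $\eta$ is of type $(1,1)$, and $\delta$ is not of type $(1,1)$.
\end{enumerate}
In \textup{(a)} and \textup{(b)}, one value of $r$, and all larger ones, work for a whole compact family of pairs $(\Omega,J)$.
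\end{lemma}

\begin{proof}
Twist the canonical spin$^c$ structure by a line bundle of class $\varepsilon$. The choice $\varepsilon=\delta-e$ gives $\fs$, and $\varepsilon=2e-\delta$ gives its conjugate. Write $A=A_0+2B$ and $\psi=(\alpha,\beta)$, with $\alpha$ of type $(0,0)$ and $\beta$ of type $(0,2)$. For $\eta=\eta_r$ the equations are
\[
\db_B\alpha+\db_B^*\beta=0,\qquad F_B^{0,2}=\tfrac14\bar\alpha\beta,\qquad i\Lambda F_B=r-\tfrac14|\alpha|^2+\tfrac14|\beta|^2 .
\]
In case (c) the first two equations are the same. Now $\db_B^2\alpha=F_B^{0,2}\alpha+N_J(\partial_B\alpha)$, where $N_J$ is a constant multiple of the Nijenhuis tensor. Pairing the first equation with $\db_B\alpha$ gives
\begin{equation}\label{eq:first}
\|\db_B\alpha\|^2+\tfrac14\int|\alpha|^2|\beta|^2\le C\,\|\nabla_B\alpha\|\,\|\beta\|,\qquad C=\sup|N_J| .
\end{equation}
In case (c) we have $C=0$, so $F_B^{0,2}=0$. Then $\delta-e$, and with it $\delta$, is of type $(1,1)$, a contradiction.

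For $\eta=\eta_r$, combine \eqref{eq:first} and the third equation with the Weitzenb\"ock identity $2\|\db_B\alpha\|^2=\|\nabla_B\alpha\|^2-\int i\Lambda F_B|\alpha|^2$. This gives
\begin{align*}
8\pi r\,\varepsilon\cdot[\Omega]&=\int i\Lambda F_B\,(4r-|\alpha|^2)+\|\nabla_B\alpha\|^2-2\|\db_B\alpha\|^2\\
&\ge r\|\beta\|^2+\|\nabla_B\alpha\|^2-2C\|\nabla_B\alpha\|\,\|\beta\|.
\end{align*}
So a solution with $r>C^2$ forces $\varepsilon\cdot[\Omega]\ge0$. This proves (a). It also proves (b), because charge conjugation turns a solution for $(\fs,-\eta_r)$ into one for the conjugate structure and $\eta_r$.
\end{proof}

\section{Generic tori}\label{tori}

From now on $\kappa$ is as in Theorem \ref{t:main}. Choose linear coordinates with $\omega=dx_1\wedge dy_1+dx_2\wedge dy_2$. The constant $\omega$-compatible complex structures $J_Z$ are parametrized by the Siegel half-space $\fH$, the convex set of symmetric complex $2\times2$ matrices $Z$ with $\operatorname{Im}Z>0$. The holomorphic coordinates of $J_Z$ are $z=x+Zy$, and its holomorphic $2$-form is
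\begin{align*}
\phi_Z=dz_1\wedge dz_2={}&dx_1\wedge dx_2+Z_{11}\,dy_1\wedge dx_2+Z_{22}\,dx_1\wedge dy_2\\
&+Z_{12}\,(dx_1\wedge dy_1-dx_2\wedge dy_2)+\det Z\;dy_1\wedge dy_2 .
\end{align*}
The five real forms on the right span $\kappa^\perp\subset H^2(X;\rr)$. A non-zero class $a\in H^2(X;\zz)$ is not a multiple of $\kappa$, so $a\cdot[\phi_Z]$ is a non-zero polynomial in $Z$.

Call $Z$ \emph{generic} if none of these countably many polynomials vanishes at $Z$. Generic points are dense in $\fH$. A complex line through a generic point contains only countably many points that are not generic.

The blowups of the tori $(X,J_Z)$ at the origin form a smooth family over the contractible base $\fH$. Trivializing it, we obtain complex structures $I_Z$ on $\X$ that depend smoothly on $Z$ and include the original one. For each $Z$, the exceptional curve has class $e$, the holomorphic $2$-form has class $[\phi_Z]$, and $\kappa$ and $e$ are of type $(1,1)$. For the next lemma, compare \cite{LMS}.

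\begin{lemma}\label{l:kahler}
Let $\gamma\colon S^1\to\fH$ be a loop of generic points, and let $0<\mu\le\lambda$. Then there is a loop of forms $\Omega_\theta$ of class $\kappa-\mu e$ such that $\Omega_\theta$ is K\"ahler for $I_{\gamma(\theta)}$.
\end{lemma}

\begin{proof}
By the theorem of Buchdahl \cite[Cor.~15]{Buc} and Lamari \cite{La}, a real $(1,1)$-class on a compact K\"ahler surface is K\"ahler if it has positive square and pairs positively with some K\"ahler class and with every curve. For generic $Z$, the torus $(X,J_Z)$ has no non-zero integral $(1,1)$-class, and hence no curves. So the exceptional curve is the only irreducible curve of $I_Z$. The class $\kappa-\mu e$ has positive square. It is positive on that curve and on the K\"ahler classes $\kappa-\mu'e$ with $\mu'>0$ small. Hence it is K\"ahler.

By Kodaira--Spencer stability \cite[Thm.~15]{KS}, a K\"ahler form for $I_Z$ extends to a smooth family of K\"ahler forms for nearby parameters. Adding small harmonic $(1,1)$-forms keeps their class equal to $\kappa-\mu e$. The K\"ahler forms in a given class make up a convex set, so a partition of unity on $S^1$ finishes the proof.
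\end{proof}

Choose a generic $Z_0$ so close to the original complex structure that $\omega_\lambda$ tames $I_{Z_0}$. The segment from $\omega_\lambda$ to a cohomologous K\"ahler form for $I_{Z_0}$ lies in $\cS$. By Moser's theorem, we may therefore assume that $\omega_\lambda$ is K\"ahler for $I_{Z_0}$.

Let $\gamma$ be a loop of generic points based at $Z_0$. By convexity, the loop of Lemma \ref{l:kahler} with $\mu=\lambda$ can be based at $\omega_\lambda$, and it is then unique up to homotopy. Let $m(\gamma)\in K^{ab}$ be the class of its monodromy. Then $m$ is additive under concatenation.

\section{Proof of Theorem \ref{t:main}}\label{proof}

\begin{proposition}\label{p:wind}
Let $u,v\in L$ satisfy $0<\omega(u,v)<\lambda$, and put $p(Z)=\phi_Z(u,v)$. Let $\gamma$ be a loop of generic points based at $Z_0$. If $m(\gamma)=0$, then $p\circ\gamma\colon S^1\to\cc^*$ has winding number zero.
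\end{proposition}

\begin{proof}
Let $\delta$ and $\fs$ be as in \S\ref{wall}, so that $p(Z)=\delta\cdot[\phi_Z]$. Fix $\mu$ with $0<2\mu<\omega(u,v)$. Then
\begin{equation}\label{eq:areas}
\begin{aligned}
(\delta-e)\cdot(\kappa-\lambda e)&=\omega(u,v)-\lambda<0,\\
(2e-\delta)\cdot(\kappa-\mu e)&=2\mu-\omega(u,v)<0 .
\end{aligned}
\end{equation}
Lemma \ref{l:kahler} gives loops of forms $\Omega_\theta$ and $\Omega'_\theta$, of classes $\kappa-\lambda e$ and $\kappa-\mu e$, both K\"ahler for $I_\theta=I_{\gamma(\theta)}$. We take $\Omega_\theta$ based at $\omega_\lambda$. Pull back $I_\theta,\Omega_\theta,\Omega'_\theta$ by the diffeomorphisms $f_\theta$ of Lemma \ref{l:bound}, and keep the same notation. This changes no cohomology class, and now $\Omega_\theta$ extends to a family $\Omega_b\in\cS$, $b\in\Sigma$.

\smallskip
\emph{The second family of forms.} The almost complex structures compatible with a given form make up a contractible space. So we can extend $I_\theta$ to a family $J_b$ compatible with $\Omega_b$. By Lemma \ref{l:deflate}, each $J_b$ is tamed by a closed form of class $\kappa-\mu e$. Taming is an open condition on $J_b$ and a convex condition on the form. A partition of unity on $\Sigma$ therefore extends $\Omega'_\theta$ to a family $\Omega'_b$ of class $\kappa-\mu e$ that tames $J_b$. Extend $I_\theta$ once more, to a family $J'_b$ compatible with $\Omega'_b$. By continuity in $b$, we have $c_1(J_b)=c_1(J'_b)=-e$.

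\smallskip
\emph{A closed surface without solutions.} Let $Y=\partial(\Sigma\times[0,1])$, and put $\Omega_{\theta,t}=(1-t)\Omega_\theta+t\Omega'_\theta$. This form is K\"ahler for $I_\theta$. For large $r$, define $\cF\colon Y\to\cP$ by
\[
\cF=\begin{cases}
\bigl(g(\Omega_b,J_b),\ \eta_r(\Omega_b,J_b)\bigr)&\text{on }\Sigma\times\{0\},\\[2pt]
\bigl(g(\Omega'_b,J'_b),\ -\eta_r(\Omega'_b,J'_b)\bigr)&\text{on }\Sigma\times\{1\},\\[2pt]
\bigl(g(\Omega_{\theta,t},I_\theta),\ (1-2t)\,\eta_r(\Omega_{\theta,t},I_\theta)\bigr)&\text{on }S^1\times[0,1].
\end{cases}
\]
The formulas agree where the pieces meet. By \eqref{eq:areas} and Lemma \ref{l:vanish}(a),(b), there are no solutions over the two copies of $\Sigma$. Over the annulus the metric is K\"ahler, so the perturbation is of type $(1,1)$. The class $\delta$ is not of that type, because $\gamma(\theta)$ is generic. By Lemma \ref{l:vanish}(c), there are no solutions there either. Lemma \ref{l:degree} now gives $\deg\cF=0$.

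\smallskip
\emph{The degree is the winding number.} Extend $\gamma$ to a map $b\mapsto Z(b)$ from $\Sigma$ to the convex set $\fH$. Writing $w$ for $w\circ\cF$, define
\[
\Theta\colon Y\to\rr\times\cc,\qquad\Theta(b,t)=\bigl(w\cdot\kappa,\ w\cdot[\phi_{Z(b)}]\bigr).
\]
For every $Z$, the classes $\kappa$, $\operatorname{Re}[\phi_Z]$, $\operatorname{Im}[\phi_Z]$ span a maximal positive subspace of $H^2(\X;\rr)$. Pairing with them is thus a homotopy equivalence from $\{x^2>0\}$ to $(\rr\times\cc)\setminus\{0\}$. So $\Theta$ misses the origin, and contracting $Z(b)$ to a constant shows that $\deg\Theta=\pm\deg\cF=0$.

Over $\Sigma\times\{0\}$ we have $w\cdot\kappa=r\kappa^2+O(1)>0$, and over $\Sigma\times\{1\}$ we have $w\cdot\kappa=-r\kappa^2+O(1)<0$. Over the annulus, the holomorphic $2$-form is self-dual and harmonic, and its wedge product with the perturbation is zero. Hence, there,
\[
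w\cdot[\phi_{\gamma(\theta)}]=-2\pi\,c_1(\fs)\cdot[\phi_{\gamma(\theta)}]=-4\pi\,p(\gamma(\theta))\ne0 .
\]
It follows that the preimage of the ray $\rr_{>0}\times\{0\}$ is the zero set of the second component of $\Theta$ on $\Sigma\times\{0\}$. The signed count of these zeros is the winding number of that component along $\partial\Sigma$. So $p\circ\gamma$ has winding number $\pm\deg\Theta=0$.
\end{proof}

\begin{lemma}\label{l:planes}
There are $u,v_1,v_2,\ldots\in L$ such that $0<\omega(u,v_i)<\lambda$ and the real planes $P_i=\langle u,v_i\rangle$ are pairwise distinct.
\end{lemma}

\begin{proof}
For non-zero $u\in L$, let $V_u\ne0$ be the $\qq$-span of $\omega(u,L)\subset\rr$. Suppose that every $V_u$ is one-dimensional. Given non-zero $u,u'\in L$, choose $v\in L$ with $\omega(u,v)\neq0$ and $\omega(u',v)\ne0$. Then $V_u=V_v=V_{u'}$. So all periods of $\omega$ are commensurable, contrary to our assumption on $\kappa$.

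Hence $\omega(u,L)$ is dense in $\rr$ for some $u$. Choose $v_i\in L$ with $\omega(u,v_i)\in(0,\lambda)$ tending to $0$. On the lattice points of any one plane $P_i$, the function $\omega(u,\cdot)$ takes a discrete set of values. After passing to a subsequence, the planes are therefore distinct.
\end{proof}

We can now prove Theorem \ref{t:main}. Put $p_i(Z)=\phi_Z(u,v_i)$. This polynomial vanishes exactly when $u$ and $v_i$ are dependent over $\cc$, that is, when $J_Zu\in P_i$. The plane $P_i$ is symplectic, so it is a complex line for some $Z_i\in\fH$. Then $p_i(Z_i)=0$. For $j\ne i$ we have $p_j(Z_i)\ne0$, because $P_i\cap P_j=\rr u$ does not contain $J_{Z_i}u$.

Fix $n$. For $i\le n$, the complex line through $Z_0$ and $Z_i$ meets $\fH$ in a convex plane domain, in which all but countably many points are generic. In this domain choose a loop $\gamma_i$ of generic points that runs from $Z_0$ to a small circle about $Z_i$, goes once around the circle, and returns the same way. If the circle is small enough, the argument principle shows that $p_i$ has positive winding number along $\gamma_i$, while $p_j$ has winding number zero for $j\le n$, $j\ne i$.

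Suppose that $\sum k_i\,m(\gamma_i)=0$ with $k_i\in\zz$. Proposition \ref{p:wind}, applied to the loop $\gamma_1^{k_1}\cdots\gamma_n^{k_n}$ and the pair $(u,v_j)$, gives $k_j=0$ for each $j$. Thus $K^{ab}$ contains a free abelian group of rank $n$ for every $n$. \qed

\end{document}
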